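\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\def\mcA{\mathcal{A}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcO{\mathcal{O}}
\def\mcU{\mathcal{U}}
\def\msG{\mathscr{G}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Dirichlet forms on all bordered polygon carpets]{Self-similar Dirichlet forms on all bordered polygon carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 28A80, 31E05}
\keywords{polygon carpets, Dirichlet forms, diffusions, self-similar sets}

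\begin{abstract}
We prove that every bordered polygon carpet carries a self-similar diffusion with two-sided sub-Gaussian heat kernel estimates. No hollowness, corner or symmetry condition is needed. The form is self-similar for a refinement of the given iterated function system, and its renormalization factors are a fixed power of the contraction ratios outside a family of cells of arbitrarily small measure. We also construct forms for the given system, without exceptional cells, on a class of symmetric carpets strictly larger than the hollow class of Cao, Qiu and Wang.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
This paper concerns the existence of self-similar Dirichlet forms on planar carpets that contain the boundary of their initial polygon. Brownian motion on Sierpinski carpets was constructed by Barlow and Bass \cite{BB,BB3}, and Kusuoka and Zhou \cite{KZ} obtained self-similar forms as limits of graph energies. Both constructions use the local symmetry of the carpet. Cao and Qiu \cite{CQ1} allowed the inner cells of a square carpet to leave the grid, as long as all cells have the same size.

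Cells of different sizes create a real obstruction. Let $K$ have iterated function system (i.f.s.) $\{\Psi_i\}_{i\in S}$ with ratios $\rho_i$. Call a form \emph{standard} if $\mcE(f)=\sum_{i}\rho_i^{-\theta}\mcE(f\circ\Psi_i)$ for some $\theta$. Cao and Qiu \cite{CQ2} found a bordered square carpet with no standard form. Cao, Qiu and Wang \cite[Theorem 1]{CQW} then constructed standard forms on perfect polygon carpets, and on those bordered polygon carpets that satisfy a hollow condition \textbf{(H)} and a corner condition \textbf{(C)}. All their carpets have the full symmetry of a regular polygon, and \textbf{(H)} forbids inner cells altogether.

Other constructions include Kigami's theory of conductive homogeneity \cite{K2}, its application by Kigami and Ota to locally symmetric polygon-based sets \cite{KO}, pillow-type carpets \cite{CQW2}, and Murugan's analytic treatment of all generalized Sierpinski carpets \cite{M}. Osada \cite{O} constructed a different family of diffusions on Sierpinski carpets. To our knowledge, no earlier result gives a self-similar form with sub-Gaussian estimates on an arbitrary bordered carpet, or even on the example of \cite{CQ2}.

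Our main theorem removes \textbf{(H)}, \textbf{(C)} and the symmetry assumption, and allows any convex polygon $\mcA$. The terms are defined in Section \ref{sec2}.

\begin{thm}\label{th1}
Let $K$ be any bordered carpet, with Hausdorff dimension $d_H$ and normalized Hausdorff measure $\mu$. Let $0<\theta<2-d_H$ and $\eps>0$. Then there are a partition $\Lambda$, numbers $0<r_w\le\rho_w^\theta$ for $w\in\Lambda$, and a strongly local regular Dirichlet form $(\mcE,\mcF)$ on $L^2(K,\mu)$, with $\mcF\subset C(K)$, such that the following hold.

(1). A function $f\in C(K)$ is in $\mcF$ if and only if $f\circ\Psi_w\in\mcF$ for all $w\in\Lambda$, and then
\[\mcE(f)=\sum_{w\in\Lambda}r_w^{-1}\mcE(f\circ\Psi_w).\]

(2). The cells with $r_w\neq\rho_w^\theta$ avoid $\partial\mcA$, and their union has $\mu$-measure less than $\eps$.

(3). $|f(x)-f(y)|^2\le C\mcE(f)|x-y|^\theta$ for all $f\in\mcF$ and $x,y\in K$.

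(4). There are a doubling self-similar measure $\nu$ and $\beta>1$ such that the heat kernel of $(\mcE,\mcF)$ on $L^2(K,\nu)$ is bounded above and below, for $0<t\le1$, by expressions of the form
\begin{equation}\label{HK}
\frac{c_1}{\nu(B(x,t^{1/\beta}))}\exp\Big(-c_2\big(|x-y|^\beta/t\big)^{1/(\beta-1)}\Big).
\end{equation}
\end{thm}

Compared with \cite{CQW}, the price of this generality is that the i.f.s. is refined, a small proportion of the factors is changed, and $\nu$ replaces $\mu$ in (4). Some change is unavoidable, since by \cite{CQ2} a standard form need not exist. We do not claim that the form is invariant under the symmetries that $K$ may have.

Our second theorem keeps the full conclusion of \cite{CQW} under weaker hypotheses. Its conditions are stated in Section \ref{sec5}. Roughly, \textbf{(I)} says that mismatched contacts between cells do not link two points of $\partial\mcA$, \textbf{(O)} says that the first generation has one hole, and \textbf{(P)} says that two corner cells are linked by a chain of side-to-side cells.

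\begin{thm}\label{th2}
Let $K$ be a symmetric bordered carpet that satisfies \textbf{(I)} and at least one of \textbf{(O)} and \textbf{(P)}. Then for some $\theta\in(0,1)$ there is a strongly local regular Dirichlet form on $L^2(K,\mu)$, with domain in $C(K)$, for which (1), (3) and (4) of Theorem \ref{th1} hold with
\[\Lambda=S,\qquad r_i=\rho_i^\theta,\qquad \nu=\mu,\qquad \beta=d_H+\theta.\]
It is invariant under the symmetries of $\mcA$.
\end{thm}

Conditions \textbf{(H)} and \textbf{(C)} imply \textbf{(I)} and \textbf{(O)}, so Theorem \ref{th2} contains the bordered case of \cite[Theorem 1]{CQW}. It also covers every symmetric square carpet whose boundary cells have a common size, whatever the sizes and positions of the inner cells. Perfect carpets that are not bordered were settled in \cite{CQW} and are not considered here.\vspace{0.2cm}

Both proofs start from a critical choice of the factors, at which there are almost self-similar non-local energies. A self-similar form exists once the identity map of $\partial\mcA$ extends to $K$ with bounded energy. For Theorem \ref{th1} we obtain this extension by building a circuit into the carpet. It consists of highly conducting wires interrupted by copies of one resistor, which is tuned to criticality. Some function of bounded energy must drop across one of the resistors. Copying that function to all of them turns the extension problem into a contraction.

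Several ideas are borrowed. Changing the i.f.s. and the weights to gain existence is due to Peirone \cite{Pe} for finitely ramified fractals. Grigor'yan and Yang \cite{GY} used $\Gamma$-limits of non-local forms on the Sierpinski carpet, and our modification of a series at its critical exponent is modelled on Patterson's \cite{Pa}. The equivalence relation in Section \ref{sec5} is in the spirit of Sabot \cite{S}. That section also adapts the ring argument of \cite{CQW} and the building bricks of \cite{CQ1,CQW}.\vspace{0.2cm}

Section \ref{sec2} contains the geometry. Section \ref{sec3} reduces existence to an extension condition \textbf{(L)}. Sections \ref{sec4} and \ref{sec5}, which are independent of each other, verify \textbf{(L)} and prove Theorems \ref{th1} and \ref{th2}. The letter $C$ denotes a constant that may change from line to line, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

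\section{Geometry of bordered carpets}\label{sec2}
Let $\mcA\subset\R^2$ be a compact convex polygon with interior $\mcA^o$, vertices $q_1,\dots,q_{N_0}$ and sides $L_j=\overline{q_j,q_{j+1}}$, where $q_{N_0+1}=q_1$. Let $\{\Psi_i\}_{i\in S}$ be finitely many similarities with ratios $\rho_i<1$ and $\Psi_i\mcA\subset\mcA$, and let $K$ be their attractor.

\begin{definition}[Bordered carpets]\label{def21}
We call $K$ a \emph{bordered carpet} if it is connected, the sets $\Psi_i\mcA^o$ are pairwise disjoint, and $\partial\mcA\subset\bigcup_i\Psi_i\mcA\neq\mcA$.

We call it \emph{symmetric} if moreover $\mcA$ is an equilateral triangle or a square of side $1$, $\Psi_i(x)=\pm\rho_ix+c_i$, and the symmetry group $\msG$ of $\mcA$ permutes the polygons $\Psi_i\mcA$.
\end{definition}

The symmetric ones are the bordered polygon carpets of \cite{CQW}.\vspace{0.2cm}

\noindent\textbf{Basic notations.}

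(1). For a word $w=w_1\cdots w_k$ put $|w|=k$, $\Psi_w=\Psi_{w_1}\circ\cdots\circ\Psi_{w_k}$, $\rho_w=\prod_l\rho_{w_l}$, $\mcA_w=\Psi_w\mcA$ and $K_w=\Psi_wK$. We refer to $w$, or to $\mcA_w$, as a \emph{cell}.

(2). A \emph{partition} is a finite set of words containing exactly one prefix of each infinite word. For $\delta>0$, the partition $\Lambda(\delta)$ consists of the shortest prefixes $w$ with $\rho_w\le\delta$.

(3). A \emph{weight} is a vector $r\in(0,1)^S$, and $r_w=\prod_lr_{w_l}$. It is \emph{$\theta$-admissible} if $r_i=\rho_i^\theta$ whenever $\mcA_i$ meets $\partial\mcA$.

(4). We write $\osc_Yf=\sup_Yf-\inf_Yf$ and $\osc f=\osc_Kf$.\vspace{0.2cm}

Since $\partial\mcA\subset\bigcup_i\partial\mcA_i$, we have $\partial\mcA\subset K$, and hence $K\cap\mcA_w=K_w$. Two cells of a partition meet only in their boundaries. By convexity, each $L_j$ is tiled by sides of cells of any given partition. If $\Lambda\neq\{\emptyset\}$ is a partition, then $\{\Psi_w\}_{w\in\Lambda}$ again presents $K$ as a bordered carpet. Comparing areas and perimeters gives $\sum\rho_i^2<1<\sum\rho_i$. As $\sum\rho_i^{d_H}=1$, it follows that $1<d_H<2$.

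\begin{lemma}\label{lemma22}
(a). $K$ is quasiconvex: any $x,y\in K$ are joined by a path in $K$ of length at most $C|x-y|$.

(b). For each $b>0$ there is $C$ with the following property. For $\delta>0$ and $w\in\Lambda(\delta)$, at most $C$ cells $v\in\Lambda(\delta)$ satisfy $\dist(\mcA_v,\mcA_w)\le b\delta$. Each of them is joined to $w$ by a chain of at most $C$ cells of $\Lambda(\delta)$ in which consecutive cells meet.

(c). If $r$ is $\theta$-admissible, then $r_v\asymp r_w$ for $v,w$ as in (b).
\end{lemma}
\begin{proof}
(a). The set $G=\bigcup_i\partial\mcA_i\subset K$ is a connected finite union of segments, so it is quasiconvex. It contains the boundary of the open set $\Omega=\mcA\setminus\bigcup_i\mcA_i$, and $\mcA\setminus K$ is the disjoint union of the sets $\Psi_w\Omega$. Thus each component of $\overline{x,y}\setminus K$ has both ends in one $\Psi_wG$. Replace it by a path of comparable length in that set.

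(b). The first assertion follows by comparing areas, and the second follows from the first and (a).

(c). By (b) we may assume that $w\ne v$ meet. Write $w=uiw'$ and $v=ujv'$ with letters $i\ne j$. A common point lies on $\partial\mcA_{ui}$, so $\mcA_{w'}$ meets $\partial\mcA$. Every map of the i.f.s. sends $\mcA^o$ into $\mcA^o$, so every letter of $w'$ indexes a cell meeting $\partial\mcA$. Hence $r_w\rho_w^{-\theta}=r_{ui}\rho_{ui}^{-\theta}\asymp r_u\rho_u^{-\theta}$. The same holds for $v$, and $\rho_v\asymp\rho_w$.
\end{proof}

We will glue functions by means of the set
\[\mcU=\{U\in C(K,\mcA):U(x)=x\text{ for all }x\in\partial\mcA\},\]
which is non-empty and complete in the uniform metric. For $U\in\mcU$ and a partition $\Lambda$, define $U^\Lambda=\Psi_w\circ U\circ\Psi_w^{-1}$ on $K_w$, $w\in\Lambda$. Each piece is the identity on $\partial\mcA_w$, so $U^\Lambda\in\mcU$ however the cells touch. Note that $U^\Lambda(K_w)\subset\mcA_w$.

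\section{Self-similar forms at critical weights}\label{sec3}
We give $C(K)$ the uniform norm. For a functional $E$ and $F=(f_1,\dots,f_k)$, write $E(F)=\sum_lE(f_l)$.

\begin{definition}[Energies]\label{def31}
An \emph{energy} is a lower semicontinuous map $E:C(K)\to[0,\infty]$ such that
\begin{equation}\label{contr}
E(\Theta\circ F)\le\Lip(\Theta)^2E(F)
\end{equation}
for all $F\in C(K,\R^k)$ and all Lipschitz $\Theta:\R^k\to\R^l$, where $0\cdot\infty=0$.
\end{definition}

Contraction properties of this type are studied in \cite{KS}. Using the nearest point projection, it suffices in \eqref{contr} that $\Theta$ be Lipschitz on a closed convex set containing $F(K)$. Dilations and rotations $\Theta$ give homogeneity and the parallelogram law. So $E$ is a quadratic form on $\{E<\infty\}$, and it vanishes on constants.

Given a weight $r$ and a partition $\Lambda$, put
\[T_\Lambda E(f)=\sum_{w\in\Lambda}r_w^{-1}E(f\circ\Psi_w),\qquad T=T_S.\]
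If $TE\le E$, then $T_\Lambda E$ decreases when $\Lambda$ is refined. We also put
\begin{gather*}
d_E(x,y)=\sup\{|f(x)-f(y)|:E(f)\le1\},\\
D(E)=\sup_{x,y\in K}d_E(x,y),\qquad D_0(E)=\max_jd_E(q_j,q_{j+1}).
\end{gather*}

\begin{lemma}\label{lemma32}
Suppose $TE\le E$, $D(E)<\infty$ and $\max_ir_i\le\lambda^2$ with $0<\lambda<1$. Then $D(E)\le CD_0(E)$, where $C$ depends only on $N=\#S$, $N_0$ and $\lambda$.
\end{lemma}
\begin{proof}
We have $d_E(\Psi_ix,\Psi_iy)\le\lambda d_E(x,y)$. Let $a$ and $b$ be the suprema of $d_E(\cdot,q_1)$ over $\partial\mcA$ and $K$. The boundary $\partial\mcA$ is tiled by at most $NN_0$ sides of the cells $\mcA_i$. Walking along them to an endpoint of the tile containing a given point yields
\[a\le NN_0D_0(E)+\lambda\big(a+N_0D_0(E)\big).\]
A point of $K_i$ is within $\lambda b$ of $\Psi_iq_1$. This point is joined to $q_1$ through at most $N$ cells, each entered and left at a boundary point. So $b\le\lambda b+2Na$. Finally, $D(E)\le2b<\infty$.
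\end{proof}

Let $V$ be the set of vertices of $\mcA$ and of the $\mcA_i$, $i\in S$. Define the energies
\[Q(f)=\sum_{x,y\in V}\big(f(x)-f(y)\big)^2,\qquad Q_r(f)=\sum_wr_w^{-1}Q(f\circ\Psi_w),\]
where $w$ runs over all finite words. Then $Q_r=Q+TQ_r$. Since $|f(\Psi_{ui}q_1)-f(\Psi_uq_1)|^2\le Q(f\circ\Psi_u)$, summing along the address of a point gives
\begin{equation}\label{osc}
\osc_{K_v}f\le\frac{2\lambda^{|v|}}{1-\lambda}\Big(\sum_w\lambda^{-2|w|}Q(f\circ\Psi_w)\Big)^{1/2},\qquad 0<\lambda<1.
\end{equation}
In particular $D(Q_r)<\infty$.

\begin{definition}[Critical weights]\label{def33}
A weight $r$ is \emph{trivial} if $Q_r(f)<\infty$ only for constant $f$. It is \emph{critical} if it is both a limit of trivial weights and a limit of non-trivial weights.
\end{definition}

By connectedness, every continuous path from a non-trivial weight to a trivial one contains a critical weight.

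\begin{proposition}\label{prop34}
Let $r$ be critical. There are energies $E_n$, $E$ and numbers $\eps_n\in(0,\frac12]$ tending to $0$ with the following properties.

(a). $\osc^2\le E_n$, and $(1+\eps_n)^{-1}TE_n\le E_n\le(1+\eps_n)TE_n$.

(b). $E_n$ is the increasing limit of finite-valued energies $E_{n,k}$ with $E_{n,0}=0$ and $E_{n,k+1}\le(1+\eps_n)TE_{n,k}+\osc^2$.

(c). Call a sequence $(f_n)$ \emph{tame} if $\sup_n(\|f_n\|_\infty+E_n(f_n))<\infty$. Every tame sequence is relatively compact in $C(K)$.

(d). $E_n$ $\Gamma$-converges to $E$. That is, $E(f)\le\liminf E_n(f_n)$ whenever $f_n\to f$, and each $f$ has a \emph{recovery sequence} $f_n\to f$ with $E_n(f_n)\to E(f)$. Moreover $\osc^2\le E$, $TE\le E$ and $D(E)>0$.
\end{proposition}
\begin{proof}
Take a trivial weight $r'$ and a non-trivial weight $r''$ whose entries are within a factor $1+\eps$ of those of $r$. For $M\ge1$ put
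\[\omega_w=\min\{1/r'_w,\ M/r''_w\},\qquad E^M(f)=\sum_w\omega_wQ(f\circ\Psi_w).\]
We have $\omega_\emptyset=1$, and $\omega_{iw}/\omega_w$ lies between $1/r_i'$ and $1/r_i''$. Therefore
\begin{equation}\label{almost}
(1+\eps)^{-1}TE^M\le E^M\le Q+(1+\eps)TE^M.
\end{equation}
The number $c_M=D(E^M)^2$ is finite by \eqref{osc}, and positive because $E^M\le MQ_{r''}$.

We claim that $c_M\to0$ as $M\to\infty$. Otherwise there are $f_M$ with $f_M(q_1)=0$, $\osc f_M=1$ and $E^M(f_M)\le C$. They are equicontinuous by \eqref{osc}. Since $E^M$ increases to $Q_{r'}$, a limit point $f$ has $\osc f=1$ and $Q_{r'}(f)\le C$. This contradicts the triviality of $r'$.

Let $\eps\to0$ along a sequence, each time choosing $M$ with $c_M(\#V)^2\le\eps$, and let $E_n=c_ME^M$. Then $D(E_n)=1$ and $c_MQ\le\eps\osc^2\le\eps E_n$. So \eqref{almost} gives (a) for suitable $\eps_n\to0$. Restricting the sum that defines $E_n$ to $|w|<k$ gives (b). By (a), $(\osc_{K_w}f)^2\le(1+\eps_n)^{|w|}r_wE_n(f)$, which gives (c).

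As $C(K)$ is separable, a subsequence of $(E_n)$ has a lower semicontinuous $\Gamma$-limit $E$ \cite[Theorem 8.5]{D}. We pass to this subsequence. Applying \eqref{contr} and (a) to recovery sequences shows that $E$ is an energy with $\osc^2\le E$ and $TE\le E$. Finally, there is a tame sequence with $\osc f_n=1$, and its limit points show that $D(E)>0$.
\end{proof}

We freely discard finitely many indices $n$. In particular, recovery sequences of functions of finite energy are regarded as tame. Our extension condition is the following.\vspace{0.2cm}

\noindent\textbf{(L).} There are $U_n\in\mcU$ with $\sup_nE_n(U_n)<\infty$.

\subsection{Existence of self-similar forms under condition \textbf{(L)}}
We use the following special case of \cite[Theorem 15.10]{K1}. Consider a regular local resistance form on a compact quasiconvex set in $\R^2$, whose resistance metric $R$ is quasisymmetric to the Euclidean metric. Let $\nu$ be a doubling measure with $R(x,y)\nu(B(x,|x-y|))\asymp|x-y|^\beta$, where $\beta>1$. Then the form has a continuous heat kernel on $L^2(\nu)$ with the two-sided bounds \eqref{HK}.

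\begin{theorem}\label{thm35}
Let $r$ be critical and $\theta$-admissible, and assume \textbf{(L)}. Put $\mcF=\{E<\infty\}$ and $\mcE=\lim_kT^kE$.

(a). $T\mcE=\mcE\asymp E$ on $C(K)$. The pair $(\mcE,\mcF)$ is a strongly local regular Dirichlet form on $L^2(K,m)$ for every finite Borel measure $m$ of full support.

(b). It is a resistance form, and its resistance metric satisfies $R(x,y)\asymp r_w$ whenever $w\in\Lambda(|x-y|)$ and $x\in K_w$.

(c). Let $\sum_i\rho_i^\beta/r_i=1$, and let $\nu$ be the self-similar measure with weights $\rho_i^\beta/r_i$. Then $\beta>1$, $\nu$ is doubling, and the bounds \eqref{HK} hold.
\end{theorem}
\begin{proof}
Put $\mcO_\delta(f)=\sum_{w\in\Lambda(\delta)}r_w^{-1}(\osc_{K_w}f)^2$.\vspace{0.2cm}

\noindent\emph{Claim. For $f\in C(K)$ and $0<\delta<1$ there is $f_\delta\in C(K)$ with}
\[E(f_\delta)\le C\mcO_\delta(f),\qquad\|f_\delta-f\|_\infty\le\sup_{|x-y|\le C\delta}|f(x)-f(y)|.\]

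For $v\in\Lambda(\delta)$ let $\eta_v=(1-\dist(\cdot,\mcA_v)/\delta)_+$. On the union of the cells of $\Lambda(\delta)$ define $\Phi=\sum_vf(\Psi_vq_1)\eta_v/\sum_v\eta_v$. The denominator is at least $1$ there. By Lemma \ref{lemma22}(b),
\[\Lip(\Phi|_{\mcA_w})\le C\delta^{-1}\max\big\{|f(\Psi_vq_1)-f(\Psi_wq_1)|:\dist(\mcA_v,\mcA_w)\le\delta\big\}.\]
The chains in that lemma and its part (c) then give
\[\sum_{w\in\Lambda(\delta)}r_w^{-1}\rho_w^2\Lip(\Phi|_{\mcA_w})^2\le C\mcO_\delta(f).\]
The functions $g_n=\Phi\circ U_n^{\Lambda(\delta)}$ satisfy the required uniform bound. If $k$ is the largest length of a word in $\Lambda(\delta)$, then by \eqref{contr}
\[E_n(g_n)\le(1+\eps_n)^kT_{\Lambda(\delta)}E_n(g_n)\le C(1+\eps_n)^k\mcO_\delta(f)E_n(U_n).\]
So $(g_n)$ is tame, and any limit point serves as $f_\delta$. This proves the claim.\vspace{0.2cm}

(a). The claim shows that $\mcF$ is dense in $C(K)$. By lower semicontinuity it also gives $E(f)\le C\liminf_{\delta\to0}\mcO_\delta(f)$. For fixed $k$ and small $\delta$ we have $\mcO_\delta\le T_{\Lambda(\delta)}E\le T^kE$. Hence the decreasing sequence $T^kE$ stays above $C^{-1}E$. Its limit $\mcE$ therefore satisfies $T\mcE=\mcE\asymp E$ and \eqref{contr}. In particular it is a Markovian quadratic form on $\mcF$.

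We have $\|f\|_\infty\le E(f)^{1/2}+m(K)^{-1/2}\|f\|_{L^2(m)}$. So a Cauchy sequence for the form norm converges uniformly, and then in the form norm because $E$ is lower semicontinuous. Thus the form is closed and regular. If $f$ is constant near the support of $g$, then one of them is constant on each sufficiently small cell. So $\mcE(f,g)=0$ by self-similarity.

(b). The same facts show that $(\mcE,\mcF)$ is a resistance form. Joining $x$ to $y$ by a chain from Lemma \ref{lemma22} and using $(\osc_{K_v}f)^2\le r_vE(f)$ gives $R(x,y)\le Cr_w$. Conversely, apply the claim to $f(z)=(1-|z-x|/|x-y|)_+$ and $\delta=c|x-y|$, with $c$ a small constant. Then $f_\delta(x)-f_\delta(y)\ge1/3$, and $\mcO_\delta(f)\le C/r_w$ by Lemma \ref{lemma22}.

(c). Since $\sum_i\rho_i/r_i>1$, we have $\beta>1$. Lemma \ref{lemma22} gives $\nu(B(x,\delta))\asymp\delta^\beta/r_w$ for $\delta\le\diam K$, $w\in\Lambda(\delta)$ and $x\in K_w$. So $\nu$ is doubling and $R(x,y)\nu(B(x,|x-y|))\asymp|x-y|^\beta$. Choose $a,b>0$ with $\rho_i^a\le r_i\le\rho_i^b$ for all $i$. Applying (b) to nested cells containing $x$ gives
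\[C^{-1}s^a\le R(x,y)/R(x,z)\le Cs^b\qquad\text{when }s=|x-y|/|x-z|\le1.\]
So $R$ is quasisymmetric to the Euclidean metric, and the quoted theorem applies.
\end{proof}

\section{Condition \textbf{(L)} for all bordered carpets}\label{sec4}
In this section we prove Theorem \ref{th1}. Fix $0<\theta<2-d_H$ and $\eps>0$, and note that $\theta<1$. We choose, in this order, a scale $\delta_0$, a circuit, a scale $\delta$, a wire resistance $\tau$ and a parameter $t$. The letter $C_0$ denotes constants that depend only on the original i.f.s.

\subsection{The circuit}\label{sub41}\

\noindent\textbf{Paths between the vertices.} Let $\delta_0$ be small. Let $J$ be the set of cells of $\Lambda(\delta_0)$ that contain a vertex of $\mcA$, and let $\mcA_J$ be their union. Then $\#J\le C_0$. In the tiling of $L_j$ given by $\Lambda(\delta_0)$, exactly the first and the last tile belong to cells of $J$.

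Tile the rest of $L_j$ by sides of cells $u\in\Lambda(\delta_1)$, where $\delta_1<\delta_0$ is so small that these cells meet no other side of $\mcA$. Replace each such tile by the complementary arc of $\partial\mcA_u$. Together with the first and last tiles, this gives a path $P_j$ in $K$ from $q_j$ to $q_{j+1}$. Let $H$ be the union of all the complementary arcs, over all $j$. Then $H\cap\partial\mcA$ is finite, and $H\cap\mcA_J\subset\bigcup_{w\in J}\partial\mcA_w$ has length at most $C_0\delta_0$.

Divide $H$ into finitely many segments, called edges, that meet only at endpoints. We do this so that the sides forming the arcs are unions of edges, and the relative interior of each edge either lies in $\mcA_J$ or avoids $\mcA_J\cup\partial\mcA$. In the relative interior of each edge of the second kind choose a closed segment $e$. We take these segments so long that
\[Z=\overline{H\setminus\textstyle\bigcup_ee}\quad\text{has length at most }C_0\delta_0.\]
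The segments $e$ are pairwise disjoint, avoid $\mcA_J\cup\partial\mcA$, and meet $Z$ only at their endpoints.\vspace{0.2cm}

\noindent\textbf{Identical resistors.} Take a cell $\mcA_i$ with a side in $\partial\mcA$, and let $\sigma$ be the closure of a component of $\partial\mcA_i\setminus\partial\mcA$. This is a polygonal arc in $K$ that meets $\partial\mcA$ exactly in its two distinct endpoints. Fix a non-degenerate closed segment $g\subset\sigma\cap\mcA^o$, and let $\sigma^0,\sigma^1$ be the closures of the components of $\sigma\setminus g$. Any two distinct points of $\partial\mcA$ can be joined to the two ends of $\sigma$ by disjoint, possibly degenerate, arcs of $\partial\mcA$. So they are the ends of a simple arc in $\partial\mcA\cup\sigma$ that contains $\sigma$.

Each $e$ lies on a side of a cell. Hence there are arbitrarily small cells $v_e$ with one side in the relative interior of $e$. Choose them so that the $\mcA_{v_e}$ are pairwise disjoint and avoid $Z\cup\mcA_J\cup\partial\mcA$ and all $e'\ne e$. In $e$, replace this side by a simple arc in $\Psi_{v_e}(\partial\mcA\cup\sigma)$ that has the same ends and contains $\Psi_{v_e}\sigma$. We obtain pairwise disjoint simple arcs in $K$,
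\[\gamma_e=\gamma_e^0\cup\Psi_{v_e}g\cup\gamma_e^1.\]
Here $\gamma_e^0,\gamma_e^1$ are disjoint closed subarcs, the \emph{wires}, labelled so that $\Psi_{v_e}\sigma^a\subset\gamma_e^a$ for $a=0,1$. Let $x_e^a$ be the endpoint of $e$ in $\gamma_e^a$. Then
\[\gamma_e^a\cap(Z\cup\mcA_J\cup\partial\mcA)=\{x_e^a\},\qquad\gamma_e^a\cap\Psi_{v_e}\mcA^o\subset\Psi_{v_e}\sigma^a.\]

\noindent\textbf{Maps that collapse the wires.} Choose $\eta>0$ so that the closed discs of radius $2\eta$ about the points $x_e^a$ are disjoint and lie in $\mcA^o$. Let $\Phi_0:\mcA\to\mcA$ be the identity outside these discs. Inside each disc, let it act radially by $s\mapsto2(s-\eta)_+$. Then $\Lip(\Phi_0)\le2$.

Choose Lipschitz functions $\chi_e^a:\mcA\to[0,1]$ equal to $1$ near $\gamma_e^a\setminus B(x_e^a,\eta/2)$. We take their supports pairwise disjoint, and disjoint from $Z\cup\mcA_J\cup\partial\mcA$ and from the other wires. The map $\Phi=\Phi_0+\sum_{e,a}\chi_e^a\cdot(x_e^a-\Phi_0)$ sends $\mcA$ into $\mcA$, and
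\begin{equation}\label{Phi}
\Phi=\Phi_0\text{ near }Z\cup\mcA_J\cup\partial\mcA,\qquad\Phi=x_e^a\text{ near }\gamma_e^a.
\end{equation}
Let $\varphi:\R^2\to[0,1]$ be Lipschitz, equal to $1$ near $g$, and compactly supported in $\mcA^o$. Define $\Theta_e:\mcA\times[0,1]\to\mcA$ by
\[\Theta_e(x,y)=\big(1-\varphi(\Psi_{v_e}^{-1}x)\big)\Phi(x)+\varphi(\Psi_{v_e}^{-1}x)\big((1-y)x_e^0+yx_e^1\big).\]
Let $M$ be a common Lipschitz constant for $\Phi$ and all $\Theta_e$. It may be very large, but it is fixed before $\delta$ is chosen.

\subsection{The partition and the weights}
Fix a partition $\Lambda'$ that contains $J$ and all $v_e$, and refines $\Lambda(\delta_1)$ outside $J$. For small $\delta$ put
\[\Lambda=J\cup\{uv:u\in\Lambda'\setminus J,\ v\in\Lambda(\delta)\}.\]
A cell of $\Lambda$ is a \emph{wire cell of type $(e,a)$} if it meets $\gamma_e^a$. It is a \emph{resistor cell} if it meets some $\Psi_{v_e}g$ and is not a wire cell. Let $\Lambda_Z$ be the set of cells of $\Lambda\setminus J$ that have a side contained in $Z$. For small $\delta$ the following hold.

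(i). A wire cell has only one type $(e,a)$, avoids $\partial\mcA$, and has $\Phi=x_e^a$ on it. No cell meets two of the segments $e$.

(ii). Every resistor cell has the form $v_eu$ with $\varphi=1$ on $\mcA_u$.

(iii). The cells of $J\cup\Lambda_Z$ avoid all $\mcA_{v_e}$, and $\Phi=\Phi_0$ on them.

(iv). If $u\in\Lambda(\delta)$ and $\varphi\not\equiv0$ on $\mcA_u$, then $\mcA_u\subset\mcA^o$.\vspace{0.2cm}

For $\tau\in(0,1)$, $t\in[0,1]$ and $w\in\Lambda$ define
\[
r_w(t)=\begin{cases}
\tau\rho_w,&\text{for wire cells},\\
(1-t)\rho_w^\theta+t\tau\rho_w,&\text{for resistor cells},\\
\rho_w,&\text{for the other cells of }\Lambda_Z\text{ that avoid }\partial\mcA,\\
\rho_w^\theta,&\text{for all remaining cells}.
\end{cases}
\]
This is a $\theta$-admissible weight for the i.f.s. $\{\Psi_w\}_{w\in\Lambda}$, and $r_w(t)\le\rho_w^\theta$. The cells with $r_w(t)\ne\rho_w^\theta$ have diameter at most $C_0\delta$ and meet the compact set $Z\cup\bigcup_e\gamma_e$. That set is $\mu$-null because $d_H>1$. So Theorem \ref{th1}(2) holds for small $\delta$.

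We claim that $\delta_0$ and then $\delta$ can be chosen so that, for all $\tau$ and $t$,
\begin{gather}
\sum_{w\in J\cup\Lambda_Z}r_w(t)\le\frac1{4N_0^2},\label{small1}\\
4\sum_{w\in J}\rho_w^{2-\theta}+4\sum_{w\in\Lambda_Z}\rho_w+M^2\sum_{w\in\Lambda\setminus J}\rho_w^{2-\theta}\le\frac12.\label{small2}
\end{gather}
The sums over $J$ are at most $C_0\delta_0^\theta$. All but finitely many points of $Z$ lie on sides of at most two cells, so $\sum_{\Lambda_Z}\rho_w\le C_0\delta_0$. We fix $\delta_0$ so that these terms use at most half of each bound.

The remaining terms tend to $0$ with $\delta$. Indeed, the last sum in \eqref{small2} is at most $\delta^{2-\theta-d_H}$. Also, $Z$ is a finite union of segments, so a cell of $\Lambda_Z$ that meets $\partial\mcA$ lies within $C\delta$ of the finite set $Z\cap\partial\mcA$. Its ratio is at least $\delta/C$, with $C$ independent of $\delta$. Hence there are boundedly many such cells, and they contribute $O(\delta^\theta)$ to \eqref{small1}. This proves the claim.

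We now fix $\delta$ and put $N=\#\Lambda$. \emph{In the rest of this section, the notions of Section \ref{sec3} refer to the i.f.s. $\{\Psi_w\}_{w\in\Lambda}$ and the weight $r(t)$.} The notation $\Lambda(\delta)$ keeps its original meaning.

\subsection{Proof of \textbf{(L)} by a contraction argument}
The first lemma finds a drop across a resistor.

\begin{lemma}\label{lemma41}
There is $\tau\in(0,1)$ such that, for every $t\in[0,1]$ and every energy $E$ with $TE\le E$ and $0<D(E)<\infty$,
\[\max_ed_E(x_e^0,x_e^1)>3N\sqrt\tau\,D(E).\]
\end{lemma}
\begin{proof}
Write $D=D(E)$, $D_0=D_0(E)$ and $m=\max_ed_E(x_e^0,x_e^1)$. Let $E(f)\le1$. Then $\osc_{K_w}f\le\sqrt{r_w}\,D$ for $w\in\Lambda$.

Tile each complementary arc of $\partial\mcA_u$ in $P_j$ by sides of cells of $\Lambda$ inside $\mcA_u$. This presents $P_j$ as a sequence of steps. Each step is a side of a cell of $\Lambda$, and each cell is used at most $N_0$ times. A step that meets no segment $e$ belongs to a cell of $J\cup\Lambda_Z$. By the Cauchy--Schwarz inequality and \eqref{small1}, the total change of $f$ over these steps is at most
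\[N_0D_0\sum_{w\in J\cup\Lambda_Z}E(f\circ\Psi_w)^{1/2}\le N_0D_0\Big(\sum_{w\in J\cup\Lambda_Z}r_w\Big)^{1/2}\big(TE(f)\big)^{1/2}\le\frac{D_0}2.\]
The other steps form at most $NN_0$ runs, one for each passage of $P_j$ through a segment $e$. The first and last steps of a run contain the two endpoints of $e$, so they belong to wire cells. Thus $f$ changes by at most $m+2\sqrt\tau D$ over a run. Taking the supremum over $f$ and $j$ gives
\[D_0\le2NN_0\big(m+2\sqrt\tau D\big).\]
By Lemma \ref{lemma32}, $D\le CD_0$. Here $C$ does not depend on $\tau$ or $t$, because $r_w\le\rho_w^\theta$. So $m\ge\big((2CNN_0)^{-1}-2\sqrt\tau\big)D$, and every small $\tau$ works.
\end{proof}

Fix such a $\tau$. Call $h\in C(K,[0,1])$ a \emph{switch} if, for $a=0,1$, we have $h=a$ on $K_u$ whenever $u\in\Lambda(\delta)$ and $\mcA_u$ meets $\sigma^a$. For a switch $h$ and $U\in\mcU$ define
\[
\mathcal R_hU=\begin{cases}
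\Theta_e\big(U^\Lambda,h\circ\Psi_{v_e}^{-1}\big)&\text{on }K_{v_e},\text{ for each }e,\\
\Phi\circ U^\Lambda&\text{elsewhere}.
\end{cases}
\]
The two expressions agree on $\partial\mcA_{v_e}$, where $U^\Lambda$ is the identity and $\varphi\circ\Psi_{v_e}^{-1}$ vanishes. Since $\Phi$ is the identity on $\partial\mcA$, we get $\mathcal R_hU\in\mcU$.

\begin{lemma}\label{lemma42}
(a). $\mathcal R_h$ is a strict contraction of $\mcU$. There is $C$ such that, for all $t$, all switches $h$, all energies $E$ and all $U\in\mcU$,
\[TE(\mathcal R_hU)\le\tfrac12E(U)+C\sum_{u\in\Lambda(\delta)}E(h\circ\Psi_u).\]

(b). The map $U\mapsto\Phi\circ U^\Lambda$ is a strict contraction of $\mcU$. For $t=0$ it satisfies $TE(\Phi\circ U^\Lambda)\le\frac12E(U)$ for all energies $E$.
\end{lemma}
\begin{proof}
(a). We estimate $F_w=(\mathcal R_hU)\circ\Psi_w$ by \eqref{contr} for each $w\in\Lambda$.

\emph{Case 1: $w$ is a wire cell of type $(e,a)$.} Then $F_w\equiv x_e^a$. This is clear from (i) unless $w=v_eu$ with $\varphi\not\equiv0$ on $\mcA_u$. In that case $\mcA_u$ meets $\sigma^a$ by (iv). So $h=a$ on $K_u$, and $\Theta_e(x,a)=x_e^a$ for $x\in\mcA_w$.

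\emph{Case 2: $w=v_eu$ is a resistor cell.} By (ii), $F_w=x_e^0+(h\circ\Psi_u)(x_e^1-x_e^0)$. This does not depend on $U$, and $E(F_w)\le CE(h\circ\Psi_u)$.

\emph{Case 3: $w\in J\cup\Lambda_Z$ is not a wire cell.} By (iii), $F_w=\Phi_0\circ\Psi_w\circ U$, so $E(F_w)\le4\rho_w^2E(U)$. Here $r_w=\rho_w^\theta$ if $w\in J$, and $r_w\ge\rho_w$ if $w\in\Lambda_Z$.

\emph{Case 4: all other $w$.} Here $r_w=\rho_w^\theta$. If $w=v_eu$, then $E(F_w)\le M^2\big(\rho_w^2E(U)+E(h\circ\Psi_u)\big)$. Otherwise the same bound holds without the last term.

Dividing by $r_w$, summing and using \eqref{small2} gives the inequality. In the uniform norm, $U\mapsto F_w$ is constant in Cases 1 and 2. It has Lipschitz constant at most $2\rho_w$ in Case 3 and $M\rho_w$ in Case 4. These numbers are at most $2^{-1/2}$ by \eqref{small2}.

(b). The same argument applies. The resistor cells now fall under Case 4, since $r_w(0)=\rho_w^\theta$ for them.
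\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
First, $r(0)$ is non-trivial. Let $U$ be the fixed point of the map in Lemma \ref{lemma42}(b), and put $Q_k=\sum_{l<k}T^lQ$. Then
\[Q_{k+1}(U)=Q(U)+TQ_k(U)\le Q(U)+\tfrac12Q_k(U).\]
So $Q_{r(0)}(U)\le2Q(U)<\infty$, and $U$ is not constant.

Second, $r(1)$ is trivial. Otherwise Lemma \ref{lemma41} applies to $E=Q_{r(1)}$. But for $t=1$ every cell meeting $\gamma_e$ has weight at most $\tau$. Chaining these cells gives $d_E(x_e^0,x_e^1)\le N\sqrt\tau D(E)$ for every $e$, a contradiction.

Hence $r(t)$ is critical for some $t$. Take $E_n$ and $E$ from Proposition \ref{prop34}. By Lemma \ref{lemma41} there are $e$ and $f$ with $E(f)\le1$ and $f(x_e^1)-f(x_e^0)>3N\sqrt\tau D(E)$. On the wire cells of type $(e,a)$, the function $f$ is within $N\sqrt\tau D(E)$ of $f(x_e^a)$. So its ranges on the two types are separated by a gap. Compose a recovery sequence of $f$ with a fixed Lipschitz function that rises from $0$ to $1$ strictly inside this gap. This gives a tame sequence $f_n\in C(K,[0,1])$ with $f_n=a$ on the wire cells of type $(e,a)$.

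Then $h_n=f_n\circ\Psi_{v_e}$ is a switch, and
\[\sum_{u\in\Lambda(\delta)}E_n(h_n\circ\Psi_u)\le TE_n(f_n)\le\tfrac32E_n(f_n)\le C.\]
Let $U_n\in\mcU$ be the fixed point of $\mathcal R_{h_n}$. Proposition \ref{prop34}(b) and Lemma \ref{lemma42}(a) give
\[E_{n,k+1}(U_n)\le\tfrac32TE_{n,k}(U_n)+2(\diam\mcA)^2\le\tfrac34E_{n,k}(U_n)+C',\]
with $C'$ independent of $n$ and $k$. Thus $E_n(U_n)\le4C'$, which is \textbf{(L)}.

Theorem \ref{thm35} now gives the form and assertions (1) and (4). Assertion (3) follows from Theorem \ref{thm35}(b) and $r_w\le\rho_w^\theta$. Assertion (2) was arranged above.
\end{proof}

\noindent\textbf{Remark.} By Theorem \ref{thm35}(b), $R(x,y)\asymp|x-y|^\theta$ on $\partial\mcA$. So different values of $\theta$ give forms that are not comparable.

\section{Condition \textbf{(L)} for the standard weights}\label{sec5}
From now on $K$ is symmetric, and we use the original i.f.s. The \emph{marked points} of a polygon are its vertices and the midpoints of its sides. They cut its boundary into closed \emph{half-sides}. A non-empty contact $\mcA_i\cap\mcA_j$, $i\ne j\in S$, is \emph{perfect} if it is a common side or a common vertex. Let $\Sigma$ be the union, over $i\in S$, of those half-sides of $\mcA_i$ whose relative interior meets an imperfect contact of $\mcA_i$. A \emph{corner cell} is a cell $\mcA_i$ that contains a vertex of $\mcA$.\vspace{0.2cm}

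\noindent\textbf{(I).} No connected component of $\Sigma$ contains two points of $\partial\mcA$.\vspace{0.1cm}

\noindent\textbf{(O).} The set $\Omega=\mcA\setminus\bigcup_{i\in S}\mcA_i$ is connected.\vspace{0.1cm}

\noindent\textbf{(P).} The corner cells at $q_1$ and $q_2$ are joined by a chain of cells $\mcA_i$, $i\in S$, in which consecutive cells have a common side.

\subsection{Examples}
Condition \textbf{(H)} of \cite{CQW} requires that every $\mcA_i$ meet $\partial\mcA$, and that two non-corner cells be disjoint or meet in a segment. For squares, \textbf{(C)} requires that a corner cell meet the other cells only within its two inner half-sides that start on $\partial\mcA$. For triangles, it requires that a corner cell meet them only at its two vertices other than the corner.

\begin{proposition}\label{prop51}
(a). \textbf{(H)} and \textbf{(C)} imply \textbf{(I)} and \textbf{(O)}.

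(b). If $\mcA$ is a square and all $\mcA_i$ that meet $\partial\mcA$ have the same size, then \textbf{(I)} and \textbf{(P)} hold.
\end{proposition}
\begin{proof}
(a). Let $\mcA$ be a square. A non-corner cell meeting a diagonal would overlap its mirror image or touch it in a single point. So non-corner cells avoid the diagonals, and only consecutive cells along $\partial\mcA$ touch. With \textbf{(C)}, this shows that each component of $\Sigma$ is a segment perpendicular to $\partial\mcA$ that avoids the diagonals. So \textbf{(I)} holds. From any point of $\Omega$ we can move within $\Omega$ away from the nearest side to a diagonal, and then along it to the centre. So \textbf{(O)} holds.

Let $\mcA$ be a triangle. Cells with consecutive sides on $L_j$ meet in one point, so by \textbf{(H)} at most one non-corner cell has a side on $L_j$. A cell with no side on $\partial\mcA$ would have a vertex at a junction of two tiles. It would then share a segment with a corner cell, contrary to \textbf{(C)}. So the cells form a necklace of three or six triangles joined at vertices. Hence $\Sigma=\emptyset$ and $\Omega$ is connected.

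(b). The cells along $L_1$ give \textbf{(P)}. Contacts between boundary cells are perfect, and $\Sigma$ avoids $\partial\mcA$.
\end{proof}

For instance, take the $24$ boundary cells of the $7\times7$ grid, and put a square of side $\rho<5/14$, $\rho\ne1/7$, in each corner of the hole. This carpet is covered by (b), but not by \cite{CQ1} or \cite{CQW}. The example of \cite{CQ2} satisfies \textbf{(I)}, so \textbf{(I)} alone is not sufficient. We have used \textbf{(H)} as it is stated in \cite{CQW}. Section 7.2 of that paper also discusses configurations with inverted triangles, which the statement excludes, and we do not claim that all of these satisfy \textbf{(I)}.

\subsection{Separation of half-sides}
The next lemma uses the computation in \cite[Lemma 7.2]{CQW}.

\begin{lemma}\label{lemma52}
The weight $(\rho_i^s)_{i\in S}$ is non-trivial for small $s>0$, and trivial for $s<1$ close to $1$.
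\end{lemma}
\begin{proof}
For $s<2-d_H$ we have $\sum_i\rho_i^{2-s}<1$, so $Q_r$ is finite on linear functions.

Put $G(f)=\sum_j(f(q_j)-f(q_{j+1}))^2$. For each $j$ there is a cell $w_j$ with $|w_j|=2$ that has a side on $L_j$ and no other side on $\partial\mcA$. The quantity $G(f\circ\Psi_{w_j})$ is at least $4/3$ times the squared increment of $f$ along that side. Applying the Cauchy--Schwarz inequality along each $L_j$ gives
\[\sum_{|w|=2}\rho_w^{-1}G(f\circ\Psi_w)\ge\sum_j(1-\rho_{w_j}/4)^{-1}\big(f(q_j)-f(q_{j+1})\big)^2.\]
So $T^2G\ge G$ for $s<1$ close to $1$. If $Q_r(f)<\infty$, then $G(f)\le T^{2k}G(f)\le T^{2k}Q(f)\to0$. Hence $D_0(Q_r)=0$, and $D(Q_r)=0$ by Lemma \ref{lemma32}.
\end{proof}

Thus some $\theta\in(0,1)$ is a limit of exponents of both kinds, and $r=(\rho_i^\theta)$ is critical. In Proposition \ref{prop34} we take $r'$ and $r''$ from this one-parameter family. Each $\Gamma\in\msG$ satisfies $\Gamma\circ\Psi_w=\Psi_{w'}\circ\Gamma'$, where $\Gamma'\in\msG$ depends on $w$, and $w\mapsto w'$ is a bijection preserving lengths and ratios. So $E_n$, $E$ and $T^kE$ are $\msG$-invariant. Composing a map $\Psi_i$ with an element of $\msG$ changes none of them. We may therefore assume that $\Psi_1$ is a homothety with positive ratio fixing $q_1$. By symmetry $\rho_1\le1/2$.

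Write $x\sim y$ if $d_E(x,y)=0$. This is a closed $\msG$-invariant equivalence relation, and $x\sim y$ implies $\Psi_ix\sim\Psi_iy$. Since $D(E)>0$, Lemma \ref{lemma32} and symmetry give $q_1\not\sim q_2$.

Tame sequences are preserved by $\msG$ and by Lipschitz operations, including products. By Proposition \ref{prop34}(a), a sequence $(f_n)$ in $C(K)$ is tame if and only if $(f_n\circ\Psi_w)$ is tame for every $w$ in a given partition.

\begin{lemma}\label{lemma53}
(a). Let $Y_0,Y_1\subset K$ be compact. No point of $Y_0$ is equivalent to a point of $Y_1$ if and only if some tame sequence equals $0$ on $Y_0$ and $1$ on $Y_1$. The sequence can then be chosen with values in $[0,1]$, and with these equalities holding on neighbourhoods independent of $n$.

(b). Every equivalence class is connected.
\end{lemma}
\begin{proof}
(a). A limit point of such a sequence has finite energy and separates the two sets. Conversely, by compactness, finitely many maxima and minima of functions that separate pairs of points give $f$ with $E(f)<\infty$, $f<0$ on $Y_0$ and $f>1$ on $Y_1$. Truncate a recovery sequence of $f$.

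(b). Suppose a class $X$ is the disjoint union of non-empty compact sets $X_0$ and $X_1$. Choose a relatively open $O\subset K$ with $X_1\subset O$ and $\overline O\cap X_0=\emptyset$. By (a), some tame sequence $f_n$ equals $1$ on $X$ and $0$ on a fixed neighbourhood of the relative boundary of $O$. On each sufficiently small cell, the sequence $(f_n1_O)$ equals either $(f_n)$ or $0$. So it is tame, and it separates $X_0$ from $X_1$. This contradicts (a).
\end{proof}

Part (b) and the first paragraph of the next proof are limit versions of \cite[Propositions 4.4 and 4.5]{CQW}.

\begin{proposition}\label{prop54}
Assume \textbf{(O)} or \textbf{(P)}. Then no equivalence class meets two disjoint half-sides of $\mcA$.
\end{proposition}
\begin{proof}
Suppose a class $X$ does. Being connected, it meets two consecutive rays from the centre to the marked points. A class meeting the axis of a reflection is invariant under that reflection, and these two reflections generate $\msG$. So $X$ is $\msG$-invariant and meets every half-side. Two continua in a closed disc that join interlaced pairs of boundary points must intersect. Consequently,
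\begin{equation}\label{cross}
\text{every continuum in }\mcA\text{ that meets two disjoint half-sides meets }X.
\end{equation}

Assume \textbf{(P)}. If $\mcA_i$ and $\mcA_j$ have a common side, then $\Psi_iX$ meets $\Psi_jX$ by symmetry. So the union of the sets $\Psi_iX$ along the chain is a continuum contained in one class. It meets the half of $L_{N_0}$ at $q_1$ and the half of $L_2$ at $q_2$. By \eqref{cross} that class is $X$. Hence $\Psi_1X\subset X$, so $q_1\in X$. By symmetry $q_2\in X$, a contradiction.

Assume \textbf{(O)}. Let $O$ be the component of $\mcA\setminus X$ containing $\Omega$. It is $\msG$-invariant and path connected, so it avoids $\partial\mcA$ by \eqref{cross}. Thus $O$ is open in the plane and $\partial O\subset X$.

Take $f$ with $E(f)<\infty$ and $f(q_1)\ne f(q_2)$, and extend it to $F_0\in C(\mcA)$. This function is constant on every $\Psi_wX$. Inductively, obtain $F_{k+1}\in C(\mcA)$ by replacing $F_k$ on each $\Psi_wO$, $|w|=k$, with its value on $\Psi_wX$. A connected set that meets $\Psi_wO$ either lies in it or meets $\Psi_wX$. So this operation does not increase the oscillation on any connected set. In particular $F_{k+1}$ is again constant on every $\Psi_wX$, and the $F_k$ are equicontinuous. Let $F$ be a limit point. Then $F=f$ on $\partial\mcA$, $F$ is constant on each $\Psi_w\Omega$, and $\osc_{K_w}F\le\osc_{K_w}f$.

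Let $\ell_y$ be the section of $\mcA$ parallel to $L_1$ at height $y$. The set $F(\ell_y)$ is an interval, and $F$ takes only countably many values outside $K$. So the length of $F(\ell_y)$ is at most the sum of $\osc_{K_w}f$ over the cells with $|w|=k$ that meet $\ell_y$. Integrating in $y$ gives
\[\int\osc_{\ell_y}F\,dy\le\sum_{|w|=k}\rho_w\osc_{K_w}f\le\Big(\sum_{i\in S}\rho_i^2\Big)^{k/2}E(f)^{1/2}\longrightarrow0.\]
Thus $F$ is constant on almost every $\ell_y$, and by continuity on $L_1$. This contradicts $f(q_1)\ne f(q_2)$.
\end{proof}

\subsection{Proof of \textbf{(L)} by an extension argument}
We now assume the hypotheses of Theorem \ref{th2}. The next lemma uses a symmetric partition of unity; compare \cite[Section 3]{CQW2}.

\begin{lemma}\label{lemma55}
(a). There are tame sequences $\phi_{z,n}\ge0$, indexed by the marked points $z$ of $\mcA$, with $\sum_z\phi_{z,n}=1$ and $\phi_{\Gamma z,n}\circ\Gamma=\phi_{z,n}$ for $\Gamma\in\msG$. Each $\phi_{z,n}$ vanishes on a fixed neighbourhood of the union $Y_z$ of the half-sides not containing $z$.

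(b). Let $a$ be a real function on those marked points of the $\mcA_i$, $i\in S$, that lie in $\partial\mcA$. There is a tame sequence $(f_n)$ such that
\[f_n\circ\Psi_i=\sum_{z\in L_j}a(\Psi_iz)\phi_{z,n}\quad\text{on }L_j,\qquad\text{whenever }\Psi_iL_j\subset\partial\mcA.\]
\end{lemma}
\begin{proof}
(a). By Proposition \ref{prop54}, the half-sides met by a class intersect pairwise, so they have a common marked point. Hence the open sets $\{x:x\not\sim y\text{ for all }y\in Y_z\}$ cover $K$. Choose compact subsets of them that still cover $K$. Lemma \ref{lemma53}(a) gives tame sequences $f_{z,n}\ge0$ that vanish near $Y_z$ and satisfy $\sum_zf_{z,n}\ge1$. Divide the functions $\sum_{\Gamma\in\msG}f_{\Gamma z,n}\circ\Gamma$ by their sum over $z$.

(b). By \textbf{(I)}, we can extend $a$ to all marked points of the $\mcA_i$ so that it is constant on each component of $\Sigma$. Put $f_n\circ\Psi_i=\sum_za(\Psi_iz)\phi_{z,n}$. It suffices to check that these definitions agree on contacts. On a common side this follows from the symmetry in (a). At a marked point of a cell, the value from that cell is the value of $a$, which settles common vertices. A point $x$ of an imperfect contact is, for each of the two cells, either a marked point or interior to a half-side contained in $\Sigma$. In the second case the value at $x$ is the value of $a$ on the component of $\Sigma$ containing $x$. So the two values agree in all cases.
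\end{proof}

Let $L_j^o$ be $L_j$ without its endpoints. If $\Psi_wL_j\subset\partial\mcA$, then $\Psi_wL_j^o$ meets no other cell of length $|w|$.

\begin{lemma}\label{lemma56}
No point of $L_j^o$ is equivalent to a point of $\partial\mcA\setminus L_j^o$.
\end{lemma}
\begin{proof}
Let $H$ be the half of $L_1$ at $q_1$. By Proposition \ref{prop54}, no point of $H$ is equivalent to a point of $L_2\cup\dots\cup L_{N_0-1}$. So if the lemma fails, then by symmetry some $x\in L_1\setminus\{q_1\}$ is equivalent to a point of $L_{N_0}$. Choose such an $x$ farthest from $q_1$.

Apply Lemma \ref{lemma55}(b) with $a=0$ on $L_{N_0}$ and $a=1$ elsewhere. The resulting sequence is $0$ on $L_{N_0}$ and $1$ on $L_1\setminus\Psi_1H$. Hence $x=\Psi_1x'$ with $x'\in H$. The point $x'$ is farther from $q_1$ than $x$, so it is equivalent to no point of $\partial\mcA\setminus L_1^o$. Take a tame sequence $f_n$ equal to $1$ at $x'$ and to $0$ on $\partial\mcA\setminus L_1^o$, and extend $f_n\circ\Psi_1^{-1}$ by zero outside $K_1$. This gives a tame sequence equal to $1$ at $x$ and to $0$ on $L_{N_0}$, a contradiction.
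\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $F_n=\sum_z\phi_{z,n}\,z\in C(K,\mcA)$. Apply Lemma \ref{lemma55}(b) to the two coordinate functions. Since $\Psi_i$ is affine, we get a tame sequence $F'_n\in C(K,\R^2)$ with $F_n'=\Psi_i\circ F_n\circ\Psi_i^{-1}$ on each $\Psi_iL_j\subset\partial\mcA$. Both $F_n$ and $F_n'$ equal $q_j$ on a fixed neighbourhood of $q_j$ in $\partial\mcA$.

By Lemmas \ref{lemma56} and \ref{lemma53}(a), there are tame sequences $\chi_{j,n}$ that vanish on $\partial\mcA\setminus L_j^o$ and equal $1$ on the part of $L_j$ outside these neighbourhoods. So $\psi_{j,n}=\chi_{j,n}(F_n'-F_n)$ is tame, equals $F_n'-F_n$ on $L_j$, and vanishes on $\partial\mcA\setminus L_j^o$.

Let $\Psi_w'$ be the linear part of $\Psi_w$. For $k\ge0$ define $G_{k,n}$ by
\[G_{k,n}\circ\Psi_w=\sum_{j:\,\Psi_wL_j\subset\partial\mcA}\Psi'_w\psi_{j,n},\qquad|w|=k.\]
It vanishes at points common to two cells of length $k$, so it is continuous. Induction on $k$ gives
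\[F_n+\sum_{l<k}G_{l,n}=\Psi_w\circ F_n\circ\Psi_w^{-1}\quad\text{on }\Psi_wL_j\subset\partial\mcA,\quad|w|=k.\]
Thus the uniformly convergent series $F_n+\sum_kG_{k,n}$ is the identity on $\partial\mcA$. Let $U_n\in\mcU$ be its composition with the nearest point projection onto $\mcA$.

Put $\rho^*=\max_i\rho_i$. The ratios of the cells of length $k$ with a side on $\partial\mcA$ sum to at most $N_0$. Hence
\[E_n(G_{k,n})\le(1+\eps_n)^kT^kE_n(G_{k,n})\le C\big((1+\eps_n)(\rho^*)^{1-\theta}\big)^k.\]
Since $\theta<1$, this decays geometrically in $k$, uniformly for large $n$. As $E_n^{1/2}$ is lower semicontinuous and subadditive, $E_n(U_n)$ is bounded. So \textbf{(L)} holds.

Theorem \ref{thm35} gives the form, with $R(x,y)\asymp|x-y|^\theta$, $\beta=d_H+\theta$ and $\nu=\mu$. It is $\msG$-invariant because every $T^kE$ is.
\end{proof}

\end{document}
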